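# A Geometric Law for the Propagation of Turing Stripes on Surfaces without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turing patterns that rest on a plane can move on a curved surface. The existing theory of this effect treats surfaces of revolution, around which a pattern can turn without meeting any obstacle. Here we prove that no symmetry is needed. On slowly curved periodic surfaces, stable planar stripes continue to a stable solution that advances across the inhomogeneities of the surface, and pinning is absent to every order in the slowness. The frequency is a cubic integral of two geodesic curvatures, and the kinetics enter it only through functions of the wavenumber. For a family of Brusselator models near onset, we verify the hypotheses and obtain these functions in closed form. In particular, an asymmetrically corrugated tube acts as a ratchet that carries ring-shaped stripes along its axis.

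---

Many biological patterns form on curved membranes and tissues [1,2]. For Turing patterns [3], nonuniform curvature was first understood as a cause of pinning, which selects where a static pattern sits [4,5]. Nishide and Ishihara discovered that it can also cause propagation [6]. They observed the effect numerically and derived a perturbative formula for the rotation of helical patterns on surfaces of revolution. They later obtained amplitude equations for such surfaces [7] and found oscillatory and chaotic motion numerically [8]. This theory concerns motion around the axis, a direction in which pinning cannot occur. General surfaces were left open in Ref. [6].

Drift is also known in flat systems whose control parameters vary in space [9–12]. For slow parameter ramps it can appear in the leading-order phase equation [9,10]. As shown below, geometry alone produces no drift at that order, where the dynamics is of Cross–Newell form [13]. Rigorous results on slow modulation in flat space [14,15] cover bounded intervals of the slow time, which is too short to detect the effect considered here.

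In this work we derive a law for curvature-driven propagation on periodic surfaces with no symmetry. We prove that it describes an exact, stable solution. The stripes may have finite amplitude, and the metric need not be close to flat. All results are analytical.

We consider
$$\partial_t u=D\Delta u+R(u),\tag{1}$$
where $u$ is a vector of concentrations, $D$ is a positive diagonal matrix, $R$ is smooth, and $\Delta$ is the Laplace–Beltrami operator. Suppose that the plane carries a smooth family of static stripes $U(\varphi;k)$, even and $2\pi$-periodic in the phase $\varphi$, with wavenumber $k$ in an open interval $I$. Their stability is governed by the operators
$$L(\ell)=D\left[(k\partial_\varphi+i\ell_1)^2-\ell_2^2\right]+R'(U),\qquad \ell\in(\mathbb R/k\mathbb Z)\times\mathbb R,\tag{2}$$
acting on $2\pi$-periodic functions. We make the standard assumption that the stripes are stable.

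**(H)** The spectrum of $L(\ell)$ lies in $\operatorname{Re}\lambda<0$, except for an algebraically simple zero eigenvalue at $\ell=0$. This eigenvalue continues as $-d_\parallel\ell_1^2-d_\perp\ell_2^2+O(|\ell|^4)$ with $d_\parallel,d_\perp>0$.

Define positive functions $J(k)$ and $\tau(k)$, up to a common factor, by
$$J'/J=d_\parallel/(kd_\perp),\qquad \tau=J/(kd_\perp).\tag{3}$$

A tube or sheet with periodic boundary conditions is a torus $M$ with a metric $g$. We describe a stripe field on it by a closed one-form $\xi=dS$ with $k=|\xi|\in I$. Let $\mathbf n$ be the unit vector along $\xi$, and let $\mathbf t$ be the unit vector along the stripes. We write $\partial_\parallel=\mathbf n\cdot\nabla$ and $\partial_\perp=\mathbf t\cdot\nabla$. The geodesic curvatures of the stripes and of their normal lines are $\kappa=\operatorname{div}\mathbf n$ and $q=\operatorname{div}\mathbf t$. We call $(g,\xi)$ *admissible* if it solves the stationary Cross–Newell equation
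$$\operatorname{div}(J(k)\mathbf n)=0.\tag{4}$$

Equation (4) says that $J\mathbf t$ is the gradient of a local function $Y$. The coordinates $x=(S,Y)$ identify $M$ with $\mathbb R^2/\Gamma$ for a lattice $\Gamma$, and
$$g=\frac{dS^2}{k^2}+\frac{dY^2}{J^2},\qquad \kappa=-\frac{kJ'}{J}k_S,\qquad q=-\frac Jk k_Y.\tag{5}$$
Conversely, every smooth $\Gamma$-periodic profile $k(x)$ with values in $I$ defines an admissible pair.

We study Eq. (1) on the enlarged surface $(M,\delta^{-2}g)$. The small parameter $\delta$ is chosen so that the stripes close up, that is, the periods of $\xi/\delta$ lie in $2\pi\mathbb Z$.

**Our main result is the following.** Under (H), there are smooth functions $\alpha(k)$ and $\beta(k)$, determined by $D$ and $R$ alone, with this property. Let $(g,\xi)$ be admissible, and suppose that
$$\Omega_3=\frac{\displaystyle\int_M\left[\alpha(k)\,\kappa^3+\beta(k)\,\kappa q^2\right]dA}{\displaystyle\int_M\tau(k)\,dA}\tag{6}$$
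is nonzero. Then, for all sufficiently small $\delta$, Eq. (1) has a solution of period $2\pi/|\Omega|$ such that, uniformly in space and time,
$$u=U(S/\delta-\Omega t;\,k(x))+O(\delta),\qquad \Omega=\delta^3\Omega_3+O(\delta^5).\tag{7}$$
This solution is orbitally exponentially stable.

One stripe therefore passes every point of the surface in each period. Reversing $\xi$ reverses both $\mathbf n$ and $\Omega$, so the direction of motion is fixed by the surface and the stripe field.

To derive Eq. (6), we treat $\varphi$ as an independent variable. The Laplacian becomes
$$\Delta_\xi=k^2\partial_\varphi^2+\delta(2\xi\cdot\nabla+\operatorname{div}\xi)\partial_\varphi+\delta^2\Delta_g .$$
For any closed $\xi$ with $|\xi|\in I$, we seek formal series $V=U+\delta V_1+\cdots$ and $F=\delta F_1+\delta^2F_2+\cdots$, with $F$ independent of $\varphi$, such that
$$D\Delta_\xi V+R(V)=F\,\partial_\varphi V.\tag{8}$$
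Let $\langle\cdot,\cdot\rangle$ be the inner product averaged over $\varphi$. Let $W$ be the null vector of $L(0)^*$ with $\langle W,U'\rangle=1$, where $U'=\partial_\varphi U$. It is odd in $\varphi$.

At order $j$, the quantity $L(0)V_j-F_jU'$ is known from lower orders. The Fredholm alternative determines $F_j$, and the condition $\langle W,V_j\rangle=0$ determines $V_j$. Equation (8) is invariant under $(\delta,\varphi,F)\to(-\delta,-\varphi,-F)$. Hence $V_j$ has parity $(-1)^j$ in $\varphi$, and $F$ is odd in $\delta$.

Perturbation theory for Eq. (2) gives $d_\perp=\langle W,DU'\rangle$ and $d_\parallel=d_\perp+2k\langle W,D\partial_kU'\rangle$. Therefore
$$F_1=d_\parallel\partial_\parallel k+d_\perp k\kappa=\tau^{-1}\operatorname{div}(J\mathbf n).\tag{9}$$
Since $\int\tau F_1\,dA=0$, there is no drift at this order. At an admissible pair, the derivative of $F_1$ in the direction $d\psi$ is
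$$\mathcal A\psi=\tau^{-1}\operatorname{div}\left[\tau\left(d_\parallel\mathbf n\,\partial_\parallel\psi+d_\perp\mathbf t\,\partial_\perp\psi\right)\right].\tag{10}$$
This operator is elliptic, nonpositive and self-adjoint with respect to $\tau\,dA$. Its kernel consists of the constants.

We now replace an admissible $\xi$ by $\xi+\delta^2dS_2+\delta^4dS_4+\cdots$ and require $F=-\Omega$, where $\Omega=\delta^3\Omega_3+\delta^5\Omega_5+\cdots$ is constant. The first equation is $\mathcal AS_2+F_3=-\Omega_3$. It is solvable exactly when
$$\Omega_3\int\tau\,dA=-\int\tau F_3\,dA .$$
All higher orders are solved in the same way. We absorb $\delta S_2+\delta^3S_4+\cdots$ into $\varphi$ and truncate. For any $N$, this gives a function $V=U+\delta V_1+\cdots$, with the same parities, such that
$$D\Delta_\xi V+R(V)+\Omega\,\partial_\varphi V=O(\delta^{2N})\tag{11}$$
with all derivatives.

In the coordinates (5), the coefficients of $\Delta_\xi$ depend only on $k$ and its derivatives. The density of $\tau F_3\,dA$ thus contains three derivatives, an even number of them in $Y$. It is a combination, with coefficients depending on $k$, of
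$$k_{SSS},\quad k_{SYY},\quad k_Sk_{YY},\quad k_Sk_{SS},\quad k_Yk_{SY},\quad k_S^3,\quad k_Sk_Y^2 .$$
Integration by parts reduces the first three to the last four. It then turns $f(k)k_Sk_{SS}$ into $-f'k_S^3/2$, and $f(k)k_Yk_{SY}$ into $-f'k_Sk_Y^2/2$. Thus
$$-\int\tau F_3\,dA=\int\left[\tilde\alpha(k)k_S^3+\tilde\beta(k)k_Sk_Y^2\right]dS\,dY.\tag{12}$$
By Eq. (5), this is Eq. (6), with $\alpha$ and $\beta$ nonzero multiples of $\tilde\alpha$ and $\tilde\beta$.

It remains to show that a true, stable solution follows this series. This is delicate because the relaxation rate is only of order $\delta^2$ and the period is of order $\delta^{-3}$. The proof is given in Supplemental Text S1 and S2. It also shows that the true solution differs from a uniformly advancing one by $O(\delta^{N-1})$, for any prescribed $N$. In this sense pinning lies beyond all orders.

The condition $\Omega_3\ne0$ is robust. By Eq. (10) and the implicit function theorem, every metric near an admissible one carries a nearby admissible $\xi$ with the same periods. Propagation therefore survives all small deformations of $g$, including those that remove every symmetry.

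The condition is also generic. Take $k=k_0+\eta H(p\cdot x)$, with $p$ in the dual lattice and $H$ periodic. Per unit coordinate area, Eq. (12) equals
$$\eta^3\left[\tilde\alpha(k_0)p_1^3+\tilde\beta(k_0)p_1p_2^2\right]\overline{H'^3}+O(\eta^4),\tag{13}$$
where the bar is the mean. This is nonzero for suitable $p$ and $H$ unless $\alpha(k_0)=\beta(k_0)=0$. If $R$ is analytic, Eq. (12) is analytic along segments in the convex set of profiles. Hence either $\alpha\equiv\beta\equiv0$, or $\Omega_3\neq0$ for an open dense set of profiles. Gradient systems belong to the first case, since they have no periodic orbits.

We next consider a surface of revolution with radius $r(s)$, where $s$ is arclength along a meridian. Take $\mathbf n$ at an angle $\vartheta(s)$ to the meridian. Closedness of $\xi$ and Eq. (4) state that $rk\sin\vartheta$ and $rJ\cos\vartheta$ are constant, so $k$ and $\vartheta$ are functions of $r$. Differentiating these relations gives $\kappa$ and $q$, and
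$$\Omega_3\oint\tau r\,ds=\oint\frac{\alpha d_\parallel^3\cos^3\vartheta+\beta d_\parallel d_\perp^2\cos\vartheta\sin^2\vartheta}{(d_\parallel\cos^2\vartheta+d_\perp\sin^2\vartheta)^3}\,\frac{r_s^3}{r^2}\,ds.\tag{14}$$
This vanishes for mirror-symmetric profiles and for stripes parallel to the axis, in agreement with Ref. [6]. It does not generally vanish for rings, where $\vartheta=0$. Rings cannot rotate, but they travel along the tube.

Finally, we evaluate the law for the Brusselator,
$$\begin{aligned}\partial_tu_1&=\Delta u_1+u_1^2u_2-(b+1)u_1+a,\\ \partial_tu_2&=a^2\Delta u_2-u_1^2u_2+bu_1,\end{aligned}\tag{15}$$
with $a^2>3$ and $b=4+\varepsilon^2$. The diffusion ratio $a^2$ is the one for which stripes are stable at onset; Ref. [6] used the nearby values $a=2$ and $D_v/D_u=3.6$. Set
$$\sigma=a^{-2},\qquad y=k^2-1,\qquad \nu=\frac{\varepsilon^2-y^2}{\varepsilon^2-3y^2}.$$
Let $I$ correspond to a fixed interval of $y/\varepsilon$ whose closure lies in $(0,2/5)$. In Supplemental Text S3 and S4 we prove that (H) holds for small $\varepsilon$. We also show that $\tau\propto\varepsilon^2-y^2$ and $J\propto y(\varepsilon^2-y^2)$ to leading order, and that
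$$\frac\alpha\tau=-\frac{29\,y\,\nu^3}{108(1-\sigma)}+O(\varepsilon^2),\qquad \frac\beta\tau=-\frac{\nu\,(29\,\varepsilon^2/y^2-415)}{108(1-\sigma)}+O(\varepsilon).\tag{16}$$
In particular $\alpha\neq0$, so the Brusselator belongs to the generic case.

As an example, take the profile of Ref. [6], $r=d+k_1\cos X+k_2\cos(2X-\gamma\pi/2)$, where $X$ is the axial coordinate. For small $k_1$ and $k_2$, the mean of $r_s^3$ is $-\tfrac32k_1^2k_2\sin(\gamma\pi/2)$ to leading order. On the enlarged tube, rings therefore propagate with
$$\Omega\simeq\delta^3\,\frac{29\,y\,\nu^3}{72(1-\sigma)}\,\frac{k_1^2k_2}{d^3}\,\sin\frac{\gamma\pi}{2},\tag{17}$$
to leading order in $\delta$, $\varepsilon$ and $(k_1,k_2)$.

In summary, curvature-driven propagation does not require a symmetry direction. On slowly curved periodic surfaces, the drift of stripes is cubic in the geometry while pinning is smaller than every power. The resulting motion is stable and obeys Eq. (6). The cubic scaling also offers an explanation for the slowness of the motion reported in Ref. [6].

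The result is asymptotic. We have not estimated how small $\delta$ must be, and we make no quantitative claim about the surfaces simulated in Ref. [6], which are only a few wavelengths across. Natural next problems are hexagonal patterns and surfaces such as spheres, where defects are unavoidable. Transport by shape alone may also be relevant to signalling along tubular tissues.

## Supplemental Text

### S1. Linear estimate on the curved surface

Let $\bar u(t,x)=V(x,S/\delta-\Omega t)$, with $V$ and $\Omega$ from Eq. (11). We use the moving coordinates $z=(S/\delta-\Omega t,\,Y/\delta)$, so that $z_1=\varphi$. The norm $\|\cdot\|$ is that of $L^2(dS\,dY)$, and $H^s$ norms use $z$-derivatives. Constants are independent of $\delta$ and of the initial phase. For a solution $w$ of Eq. (1) linearized at $\bar u$, define
$$\mathcal M_t(\zeta)=\int_M\zeta\,(W\cdot w)\,\tau\,dA .$$

**Claim.** For every $\eta>0$ there is a $T$ such that the following holds for small $\delta$. The solution operator is bounded on $H^2$, uniformly for $0\le t\le T/\delta^2$. If $\mathcal M_0(1)=0$, then $\|w(T/\delta^2)\|_{H^2}\le\eta\|w(0)\|_{H^2}$.

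By parabolic smoothing over unit times, it suffices to prove this in $L^2$. We use a Lyapunov functional built from Bloch symbols. The calculus is a simple case of that in Ref. [16], and symmetrizers were applied to modulated waves in Ref. [15].

*Symbols.* A symbol $A(x)$ is an operator in $z$ that commutes with translations by $2\pi\mathbb Z\times\mathbb R$. We require its Bloch fibres $A(x,\ell)$ to be smooth in $(x,\ell)$, with all derivatives bounded. Order 0, 1 and 2 mean bounded from $L^2$ to $L^2$, from $H^1$ to $L^2$, and from $H^1$ to $H^{-1}$, respectively.

Expand $A=\sum_pe^{ip\cdot x}A_p$, and define $\operatorname{Op}(A)$ by substituting $x=\delta(z_1+\Omega t,z_2)$ in this sum. Commuting $e^{ip\cdot x}$ through a symbol shifts $\ell$ by $\delta p$. Since $A_p$ decays rapidly in $p$, Taylor's formula gives
$$\begin{aligned}\operatorname{Op}(A)\operatorname{Op}(B)&=\operatorname{Op}(AB-i\delta\,\partial_\ell A\cdot\partial_xB)+O(\delta^2),\\ \operatorname{Op}(A)^*&=\operatorname{Op}(A^*-i\delta\,\partial_\ell\cdot\partial_xA^*)+O(\delta^2)\end{aligned}\tag{S1}$$
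in the corresponding operator norms.

Call a symbol even or odd if it commutes or anticommutes with $z\to-z$. The derivative $\partial_\ell$ reverses parity. The linearized equation reads
$$\partial_tw=\left[\operatorname{Op}(\mathsf L+\delta\mathsf L_1)+O(\delta^2)\right]w,\qquad \mathsf L=D(k^2\partial_{z_1}^2+J^2\partial_{z_2}^2)+R'(U).$$
The fibres of $\mathsf L$ are those of Eq. (2) with $\ell$ rescaled. The symbol $\mathsf L$ is even. The symbol $\mathsf L_1$ is odd, because it consists of first derivatives and $R''(U)V_1$.

*A Lyapunov symbol.* We construct an even, self-adjoint symbol $P\ge c>0$, bounded on $L^2$ and $H^{\pm1}$. We also construct a column $G$ of first-order symbols, each of definite parity, such that
$$P\mathsf L+\mathsf L^*P=-G^*G.\tag{S2}$$

Let $\Lambda=(1-\partial_z^2)^{1/2}$. For small $\ell$, let $\Pi$ be the spectral projection of the critical eigenvalue $\lambda$, and let $\Pi^c=1-\Pi$. By symmetry $\lambda$ is real and even in $\ell$. By (H), $-2\lambda=\ell\cdot K\ell$ with a smooth, even, positive matrix $K$. Take
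$$P=\Pi^*\Pi+\int_0^\infty(\Lambda\Pi^ce^{t\mathsf L})^*(\Lambda\Pi^ce^{t\mathsf L})\,dt,\qquad G=(K^{1/2}\ell\,\Pi,\ \Lambda\Pi^c).$$
For bounded $\ell$ away from zero, use the same formulas with $\Pi=0$. The required bounds and smoothness follow from (H), the parabolic energy estimates and Duhamel's formula. For large $|\ell_2|$, take $P=1$ and
$$G=\left(\sqrt{2D}\,k\,\partial_{z_1},\ \left(2DJ^2\ell_2^2-R'-R'^{\mathsf T}\right)^{1/2}\right).$$
Combine the three choices using even cutoffs in $\ell$ with $\sum\chi_i^2=1$. That is, set $P=\sum\chi_i^2P_i$ and $G=(\chi_iG_i)_i$.

This $G$ has two division properties.

(a) If a first-order symbol $A$ annihilates $U'$ at $\ell=0$, then $A=XG$ with $X$ of order 0. Near $\ell=0$, write $A=A\Pi^c+A\Pi$ and note that $A\Pi$ vanishes at $\ell=0$. Elsewhere, $G$ has a smooth left inverse from $L^2$ to $H^1$.

(b) If $H$ is odd and of order 2, then $H=X_1^*G+G^*X_2$ with $X_1,X_2$ of order 1. Near $\ell=0$, write $H=H\Pi^c+\Pi^{c*}H\Pi+\Pi^*H\Pi$. The last term vanishes at $\ell=0$, since $\langle HU',U'\rangle=0$ by parity. Elsewhere, use the left inverse again.

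Let $\chi(\ell)$ be a cutoff supported near $0$ and equal to one close to $0$. Applying (a) to $\Lambda(1-\chi\Pi)$ gives
$$\|w\|_{H^1}\le C\|\operatorname{Op}(G)w\|+C\|w\|.\tag{S3}$$

*Energy inequality.* Let $\mathcal E=\operatorname{Re}(\operatorname{Op}(P)w,w)$. Writing $P$ as a positive constant plus a square and using Eq. (S1) shows that $\mathcal E$ is equivalent to $\|w\|^2$. The time derivative of $\operatorname{Op}(P)$ is $O(\delta\Omega)$. Equations (S1) and (S2) therefore give
$$\dot{\mathcal E}=-\|\operatorname{Op}(G)w\|^2+\delta\operatorname{Re}(\operatorname{Op}(H)w,w)+O(\delta^2)\|w\|_{H^1}^2 .$$
Every contribution to $H$ contains either one $\partial_\ell$ or one $\mathsf L_1$, so $H$ is odd. By (b), the middle term is at most
$$C\delta\|\operatorname{Op}(G)w\|\,\|w\|_{H^1}+C\delta^2\|w\|_{H^1}^2 .$$
With Eq. (S3),
$$\dot{\mathcal E}\le-\tfrac12\|\operatorname{Op}(G)w\|^2+C\delta^2\|w\|^2.\tag{S4}$$
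This proves the uniform bound for $t\le T/\delta^2$.

*Reduction to finitely many modes.* Let $\psi=\chi(-i\partial_z)(W\cdot w)$. The symbols of $w\mapsto w-\psi U'$ and $w\mapsto\partial_z\psi$ annihilate $U'$ at $\ell=0$. By (a) and Eq. (S3),
$$\|w-\psi U'\|+\|\partial_z\psi\|\le C\|\operatorname{Op}(G)w\|+C\delta\|w\|.$$
The Fourier modes $e^{ip\cdot x}$ of $\psi$ with $|p|>p_0$ have total norm at most $(\delta p_0)^{-1}\|\partial_z\psi\|$. The remaining coefficients are bounded by $|\mathcal M_t(\zeta_p)|$ for fixed smooth functions $\zeta_p$. Taking $p_0$ large, Eq. (S4) becomes
$$\dot{\mathcal E}\le-\delta^2\mathcal E+C\delta^2\sum_{|p|\le p_0}|\mathcal M_t(\zeta_p)|^2.\tag{S5}$$

*The slow modes.* Expand
$$\mathcal L=D\Delta_\xi+R'(V)+\Omega\partial_\varphi=\mathcal L_0+\delta\mathcal L_1+\delta^2\mathcal L_2+O(\delta^3).$$
The operator $\mathcal L_1$ reverses parity in $\varphi$, and $\mathcal L_0=L(0)$ is invertible on even functions. For any smooth $\psi(x)$, the Fredholm alternative therefore gives correctors such that
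$$\mathcal L\left(\psi U'+\delta w_1+\delta^2w_2\right)=\delta^2\left\langle W,(\mathcal L_2-\mathcal L_1\mathcal L_0^{-1}\mathcal L_1)\psi U'\right\rangle U'+O(\delta^3),$$
with $w_1$ even.

The bracket equals $\mathcal A\psi$. To see this, replace $\xi$ by $\xi+\eta\,d\psi$ and $\varphi$ by $\varphi+\eta\psi/\delta$ in the solution of Eq. (8), and apply $\delta\,\partial_\eta$ at $\eta=0$. The result has the form above, with right-hand side $\delta^2(\mathcal A\psi)U'+O(\delta^3)$.

The same construction for $\mathcal L^*$ produces the adjoint of the bracket. Since $\mathcal A$ is self-adjoint with respect to $\tau\,dA$,
$$\mathcal L^*\left(\tau\zeta W+\delta w_1^*+\delta^2w_2^*\right)=\delta^2\tau(\mathcal A\zeta)W+O(\delta^3).$$
Letting $\zeta$ evolve backward under $\delta^2\mathcal A$ thus gives a solution of the adjoint equation with residual $O(\delta^3)$. Pairing it with $w$ yields
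$$\mathcal M_t(\zeta)=\mathcal M_0\big(e^{\delta^2t\mathcal A}\zeta\big)+O_T(\delta)\|w(0)\|,\qquad t\le T/\delta^2 .$$

The function $e^{\delta^2t\mathcal A}\zeta$ converges exponentially to a constant. If $\mathcal M_0(1)=0$, it follows that
$$|\mathcal M_t(\zeta_p)|\le(Ce^{-c\delta^2t}+C_T\delta)\|w(0)\|.$$
Equation (S5) then gives $\mathcal E(T/\delta^2)\le(Ce^{-c'T}+C'_T\delta^2)\,\mathcal E(0)$, with $C$ and $c'>0$ independent of $T$. Choosing $T$ large and then $\delta$ small proves the claim.

### S2. Existence and stability of the propagating solution

In this section all norms are in $H^2$, and $N\ge5$. Let $t_0=2\pi/|\Omega|=O(\delta^{-3})$, and let $\Phi(t)$ be the linear solution operator.

The function $e(t)=\partial_\varphi V(x,S/\delta-\Omega t)$ solves the linearized equation up to $O(\delta^{2N})$. Averaging over the fast phase gives $\int\tau\,W\cdot e\,dA=\int\tau\,dA+O(\delta)$. At the times $jT/\delta^2$ we can therefore split $w=c_je+v_j$, with $\int\tau\,W\cdot v_j\,dA=0$, by uniformly bounded projections. The claim in S1, with $\eta$ small, gives
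$$\|v_{j+1}\|\le\tfrac12\|v_j\|+C\delta^{2N-2}|c_j|,\qquad |c_{j+1}-c_j|\le C\|v_j\|+C\delta^{2N-2}|c_j|.$$
Iterating $O(1/\delta)$ times shows that the evolution is uniformly bounded over all intervals of length $2t_0$. Moreover,
$$\Phi(t)=e(t)\,\Xi_t(\cdot)+O(\delta),\qquad \Xi_t(e(0))=1+O(\delta),\qquad t_0/2\le t\le2t_0,\tag{S6}$$
where the linear functionals $\Xi_t$ are uniformly bounded.

With our normalization, $\|w\|_\infty\le C\delta^{-1}\|w\|$. The nonlinear remainder is at most $C\delta^{-1}\|w\|^2$ when $\|w\|\le\delta$. By Duhamel's formula, the solution of Eq. (1) with initial value $\bar u(0)+v$ and $\|v\|\le\delta^N$ satisfies
$$u(t)=\bar u(t)+\Phi(t)v+O(\delta^{2N-4}),\qquad t\le2t_0 .$$

Take such a $v$ with $\int\tau\,W\cdot v\,dA=0$, and a number $\theta$ with $|\theta|\le C_1\delta^N$. Put $t_1=t_0+\theta/\Omega$. By Eq. (S6),
$$u(t_1)-\bar u(0)=\left[\Xi_{t_1}(v)-\theta\right]e(0)+O(\delta^{N+1}).$$
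Split the left side as $c\,e(0)+v'$, as above. For $C_1$ large and $\delta$ small, the map $(v,\theta)\mapsto(v',\theta+c)$ sends this closed convex set into itself. It is continuous, and it is compact by parabolic smoothing.

Schauder's theorem gives a fixed point, at which $c=0$ and $v'=v$. This is a periodic solution. It stays within $O(\delta^{N-1})$ of $\bar u$ in the uniform norm over one period, and its period is $t_0(1+O(\delta^N))$. This proves Eq. (7).

The monodromy operator of this solution differs from $\Phi(t_1)$ by $O(\delta^{-3}\delta^{N-1})=O(\delta)$. By Eq. (S6), it lies within $O(\delta)$ of a bounded rank-one projection. Hence exactly one Floquet multiplier, counted algebraically, has modulus greater than $1/2$. Since the solution is not stationary, this multiplier is $1$.

A periodic orbit of a semilinear parabolic equation whose multiplier $1$ is simple, with the remaining spectrum strictly inside the unit circle, is orbitally exponentially stable [17, Sec. 8.2]. This completes the proof of the main result.

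### S3. Planar stability of the Brusselator stripes

We follow the Bloch reduction method of Ref. [18]; the one-dimensional Brusselator was treated in Ref. [19]. Put $u_1=a(1+f)$, $u_2=(b+h-2f)/a$ and $\mathcal T=\Delta+1$. Equation (15) is equivalent to
$$2(1-\sigma)f_t+\sigma h_t=\mathcal Th+\varepsilon^2(f+f^2)+(2f+f^2)h-2f^3,\tag{S7}$$
$$(1-2\sigma)f_t+\sigma h_t=(\mathcal T-1)h-\mathcal Tf.\tag{S8}$$
At $\varepsilon=0$, the linearization of Eq. (15) about the uniform state at wavenumber $k$ has negative trace and determinant $a^2(k^2-1)^2$. Lyapunov–Schmidt reduction gives the even stripes
$$f=2\rho\cos\varphi+O(\varepsilon^3),\qquad h=2\rho y\cos\varphi+O(\varepsilon^3),\qquad 6\rho^2=\varepsilon^2-y^2+O(\varepsilon^3).$$

Consider eigenvalues with $\operatorname{Re}\lambda\ge0$ along a sequence $\varepsilon\to0$. Then $\lambda\to0$, and we may assume that $\ell$ converges. Call the Fourier mode $\ell+(jk,0)$ critical if it approaches the unit circle, and let $y_j=|\ell+(jk,0)|^2-1$. There is either one critical mode, or a pair of adjacent modes, or the pair $j=\pm1$ with $\ell\to0$.

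For a perturbation with critical amplitudes $f_j$, Eq. (S8) gives $h_j=[y_j+O(y_j^2+|\lambda|)]f_j$. The noncritical modes driven by $f_j$ are of size $O(\varepsilon(\varepsilon+|y_j|+|\lambda|))f_j$, and they act back with a factor $O(\varepsilon)$. Equation (S7) thus reduces to the matrix $2(1-\sigma)\lambda+B$, with errors $o(\varepsilon^2+y_j^2+|\lambda|)$ in column $j$. The entries are
$$B_{jj}=\varepsilon^2-2y^2+y_j^2,\qquad B_{j\pm1,j}=-2\rho(y+y_j),\qquad B_{j\pm2,j}=6\rho^2 .$$

In the first two cases, $B$ is diagonally dominant by columns, with a margin proportional to $\varepsilon^2+y_j^2$. This follows from $y<2\varepsilon/5$, $2\rho\le\sqrt{2/3}\,\varepsilon$ and $2\rho|y_j|\le\varepsilon^2/5+5y_j^2/6$. The reduced matrix is therefore invertible.

In the third case, $B$ is symmetric with positive diagonal. Set $c_1=2k\ell_1$ and $c_2=(y+|\ell|^2)^2-y^2\ge0$. To leading order,
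$$\det B=(c_2-c_1^2)^2+2(\varepsilon^2-y^2)c_2+2(\varepsilon^2-3y^2)c_1^2 .$$
Hence $B\ge c\operatorname{diag}(\varepsilon^2+y_j^2)$ when $(\ell_1/\varepsilon,\ell_2^2/\varepsilon)$ stays away from zero, and the reduced matrix is again invertible.

Near zero, the exact reduced determinant divided by $\varepsilon^4$ is smooth in $(\varepsilon,\lambda/\varepsilon^2,\ell_1/\varepsilon,\ell_2^2/\varepsilon)$. It is even in $\ell_1$, and it vanishes at $\lambda=0$, $\ell=0$ by translation invariance. The implicit function theorem gives a single, simple root near zero, with
$$d_\parallel=\frac{2+O(\varepsilon)}{(1-\sigma)\nu},\qquad d_\perp=\frac{y+O(\varepsilon^2)}{1-\sigma}.$$
This proves (H). Equation (3) then gives the stated forms of $J$ and $\tau$.

### S4. Drift coefficients of the Brusselator

*Scaling.* Normalize $J$ to be of order one. We evaluate the series (11) for profiles in which $(k-1)/\varepsilon$ is a fixed function of $(\varepsilon S,\varepsilon^{1/2}Y)$. This is the Newell–Whitehead–Segel scaling [20]. On the $j$th harmonic in $\varphi$, the operator $\mathcal T$ is self-adjoint and equals $1-j^2+O(\varepsilon)$.

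Let $A=f_1$ and $Z=h_1$ be the first harmonics. Scale $A$ by $\varepsilon$, $Z$ and $\Omega$ by $\varepsilon^2$, and all other harmonics by $\varepsilon^3$. Equations (S7) and (S8) are then regular at $\varepsilon=0$. The recursion in $\delta$ inverts only three things: the linear part on the harmonics $j\ne\pm1$, the relaxation of the first-harmonic amplitudes, and the rescaled operator $\mathcal A$. All three remain nondegenerate at $\varepsilon=0$.

Every coefficient of $\delta$ is therefore smooth in $\varepsilon$ and in the profile, and the estimates below hold coefficient by coefficient. Integrals denote averages over $M$, and $m=|A|^2$.

*The equation for the first harmonic.* The other harmonics satisfy
$$h_0=-4\operatorname{Re}(\bar AZ)+O(\varepsilon^4),\qquad h_3=-\tfrac14A^3+O(\varepsilon^4),$$
$$h_2=-2\mathcal T^{-1}(AZ)+r_1A^2+O(\varepsilon^5),$$
where $r_1=O(\varepsilon^2)$ is real. Also, up to $O(\varepsilon^4)$, we have $f_0=0$, $f_2=\tfrac89AZ$ and $f_3=\tfrac98h_3$. Substitution into Eq. (S7) gives
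$$\begin{aligned}-2i(1-\sigma)\Omega A={}&\mathcal TZ+\left[\varepsilon^2-6m-8\operatorname{Re}(\bar AZ)+r_2\right]A\\&-4\bar A\,\mathcal T^{-1}(AZ)+2mZ+A^2\bar Z+O(\varepsilon^6+\Omega\varepsilon^2),\end{aligned}\tag{S9}$$
where $r_2=O(\varepsilon^4)$ is real.

Equation (S8) gives $Z=\mathcal T(Z-A)+O(\Omega\varepsilon)$. By self-adjointness, $\operatorname{Im}\int\bar A\,\mathcal TZ=O(\Omega\varepsilon^3)$ and $\operatorname{Im}\int\bar ZA=O(\Omega\varepsilon^2)$. On the second harmonic, $\mathcal T^{-1}=-\tfrac13-\tfrac19(\Delta+4)+O(\varepsilon^2)$. Define
$$N_0=\operatorname{Im}\!\int m\bar AZ,\qquad N_1=\operatorname{Im}\!\int(\bar AZ)^2,\qquad N_2=\operatorname{Im}\!\int\overline{(\Delta+4)A^2}\,AZ .$$
Multiply Eq. (S9) by $\bar A$ and by $\bar Z$, and integrate the imaginary parts. Up to $O(\varepsilon^7+\Omega\varepsilon^3)$,
$$-2(1-\sigma)\Omega\int m=\tfrac73N_0+\tfrac49N_2,\qquad 0=6N_0+3N_1 .$$
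Since $N_1$ and $N_2$ are $O(\varepsilon^6)$, it follows that $\Omega=O(\varepsilon^4)$ and
$$4(1-\sigma)\,\Omega\int m=\tfrac{29}9N_1-\tfrac89(N_1+N_2)+O(\varepsilon^7).\tag{S10}$$

*Evaluation of the integrals.* In Eq. (S10) we may use the leading-order equations $Z=-\mathcal TA$ and $\mathcal TZ+\varepsilon^2A=6mA$. Absorb the phase of $A$ into $\xi$, which changes $\xi$ by $O(\delta^2)$, and include the factor $\delta$ in $\nabla$. Write $Z/A=y+iv$. Then $y=k^2-1-\Delta\sqrt m/\sqrt m$, which agrees with the earlier $y$ at $\delta=0$, and $v=O(\delta)$. The equations become
$$\operatorname{div}(m\xi)=-mv,\tag{S11}$$
$$\operatorname{div}(m\nabla y)=m\left(2\xi\cdot\nabla v+y^2-v^2-\varepsilon^2+6m\right),\tag{S12}$$
$$\operatorname{div}(m\nabla v)=2m\left(yv-\xi\cdot\nabla y\right).\tag{S13}$$

Direct differentiation gives $N_1=2\int m^2yv$ and
$$A^{-2}(\Delta+4)A^2=-4y-2iv-\Delta\ln m+2i\,\xi\cdot\nabla m/m .$$
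Multiplying Eq. (S13) by $m$ and using Eq. (S11) gives $-2\int ym\,\xi\cdot\nabla m=\int m\nabla m\cdot\nabla v$. Hence
$$N_1+N_2=-\int m^2v\,\Delta\ln m-2\int ym\,\xi\cdot\nabla m=2\int\nabla m\cdot\nabla(mv).\tag{S14}$$

Next, multiply Eq. (S13) by a function of $y$ whose derivative is $-\Theta'(y)/y$. With Eq. (S11), this gives
$$\int mv\,\Theta(y)=-\frac12\int m\,\frac{\Theta'(y)}y\,\nabla y\cdot\nabla v .$$
Multiply Eq. (S12) by $yv$, integrate, and apply this identity with $\Theta=\varepsilon^2y-y^3$. We obtain
$$3N_1=\int myv^3-\int mv|\nabla y|^2-\int m\,\frac{\varepsilon^2-y^2}{2y}\,\nabla y\cdot\nabla v+\int v^2\operatorname{div}(my\xi).\tag{S15}$$
The last term is $O(\delta^5)$, because $\operatorname{div}(my\xi)=-\tfrac12\operatorname{div}(m\nabla v)$.

All remaining terms in Eqs. (S14) and (S15) are explicitly of order $\delta^3$. Omitting that factor, we may insert the lowest-order values
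$$6m=\varepsilon^2-y^2,\qquad v=\partial_\parallel\ln y=-\nu\kappa,\qquad |\nabla y|^2=(\partial_\perp y)^2=4q^2 .$$
Longitudinal parts of the scalar products are of relative order $\varepsilon$. In the coordinates (5), with $J\propto my$, one integration by parts in $S$ gives, for any function $E(y)$,
$$\int E\,\nabla y\cdot\nabla v=-\int\frac{(Emy^2)'}{2my^2}\,v\,|\nabla y|^2,$$
where the prime is $d/dy$ and $m'=-y/3$. Applying this to Eqs. (S14) and (S15) yields
$$N_1+N_2=\int mv|\nabla y|^2,\qquad N_1=\frac13\int myv^3+\int\left(\frac{m^2}{2y^2}-\frac{5m}6\right)v|\nabla y|^2 .$$
Equation (S10) now becomes
$$108(1-\sigma)\,\Omega_3\int m=-\int m\left[29\,y\nu^3\kappa^3+\nu\left(\frac{29\,\varepsilon^2}{y^2}-415\right)\kappa q^2\right]+O(\varepsilon^7).$$
This holds smoothly in the profile, and Eq. (13) shows that the functional determines $\alpha$ and $\beta$ separately. Since $\tau\propto m$, $\kappa=O(\varepsilon)$ and $q=O(\varepsilon^{3/2})$, Eq. (16) follows.
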